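\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremletters}{Theorem}
\renewcommand{\thetheoremletters}{\Alph{theoremletters}}
\newtheorem*{known}{Theorem}
\newtheorem*{statement}{Statement}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mod}{\mathcal{M}}
\DeclareMathOperator{\Ball}{Ball}

\begin{document}

\title[A short way to pointwise multipliers]{A short way to pointwise
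multipliers of Calder\'on--Lozanovski\u{\i} spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kiwerski and Tomaszewski's description of the
space $M(X_F,X_G)$ of pointwise multipliers between two
Calder\'on--Lozanovski\u{\i} spaces. It rests on the fact that a natural
family of test functions is closed under pointwise maxima. The outcome is
a single formula, with absolute constants, for all rearrangement invariant
function and sequence spaces $X$ and all Young functions $F$ and $G$. The
formula shows that the original statement needs a correction, and supplies
it. The same argument works without rearrangement invariance and for
Musielak--Orlicz functions, two settings that Kiwerski and Tomaszewski left
open.
\end{abstract}

\maketitle
\tableofcontents

\section{{\bf Introduction}}

\noindent 1.a.\,\,{\bf Goals.}
Let $X$ be a rearrangement invariant space, and let $F$ and $G$ be Young
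functions. Which functions $f$ have the property that $fg\in X_G$ for every
$g\in X_F$? Kiwerski and Tomaszewski \cite{KT24} described the space
$M(X_F,X_G)$ of all such $f$ in terms of the generalized Young conjugates
\[
  (G\ominus_c F)(t)=\sup\{G(st)-F(s)\colon 0\leqslant s\leqslant c,\ F(s)<\infty\}
\]
and $G\ominus F=G\ominus_\infty F$. Our aim is a simpler proof of their
description. The terminology is explained in Sections~\ref{sec:toolbox}
and~\ref{sec:conjugate}.

\medskip
\noindent 1.b.\,\,{\bf The Orlicz case.}
For $X=L_1$ the question goes back to Ando \cite{And60} and O'Neil
\cite{ONe65}. Partial answers, such as those in \cite{MP89} and
\cite{MN10}, were completed by the following result.

\begin{known}[Djakov and Ramanujan \cite{DR00}; Le\'snik and Tomaszewski \cite{LT17}]
For Orlicz sequence spaces, $M(\ell_F,\ell_G)=\ell_{G\ominus_1F}$. For
Orlicz function spaces, $M(L_F,L_G)=L_{G\ominus F}$.
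\end{known}

Kolwicz, Le\'snik and Maligranda \cite{KLM13} conjectured that
$M(X_F,X_G)=X_{G\ominus F}$ for every rearrangement invariant space
$X\neq L_\infty$ on $[0,1]$.

\medskip
\noindent 1.c.\,\,{\bf Nice triples.}
The conjecture is confirmed in \cite{KT24} as part of a wider statement.
For a function space $X$, the triple $(X,F,G)$ is called {\bf nice} there
unless, all at once, $X\hookrightarrow L_\infty$, $F$ is finite and $G$
jumps to infinity.

\begin{statement}[Kiwerski and Tomaszewski {\cite[Theorems 4.2.3 and 4.2.5]{KT24}}]
\hfill
\begin{enumerate}
\item For a function space $X$, the equality $M(X_F,X_G)=X_{G\ominus F}$
holds exactly when $(X,F,G)$ is nice.
\item For triples that are not nice, and for sequence spaces,
$M(X_F,X_G)=X_{G\ominus_1F}$.
\end{enumerate}
\end{statement}

The proof in \cite{KT24}, the only one we know of, follows the scheme of
\cite{DR00} and \cite{LT17}. It reduces to simple multipliers, truncates
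the conjugate, and chooses a function giving equality in Young's
inequality. That function is estimated by induction along a partition,
whose construction has three variants depending on $X$, $F$ and $G$. The
truncation and the reduction are then removed by passing to limits.
Part~(2) requires a second run of the argument.

Part~(1) cannot be taken quite literally. It fails for the nice triples in
which $X\hookrightarrow L_\infty$ and $G\ominus F$ is infinite on all of
$(0,\infty)$, such as $(L_1\cap L_\infty,t,t^2)$. The same triple refutes
the converse of~(2), which is included in \cite[Theorem~A]{KT24}; see
Example~\ref{ex:counter}. We prove the statement in every case in which it
is true, and find the exact range of both formulas.

\medskip
\noindent 1.d.\,\,{\bf Overview.}
Everything follows from one formula.

\begin{theoremletters}[Theorem~\ref{thm:formula}]\label{A}
Let $a\in(0,\infty]$ be the supremum of $\norm{g}_{L_\infty}$ over the unit
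ball of $X_F$. Then $M(X_F,X_G)=X_{G\ominus_aF}$, and each of the two norms
is at most twice the other.
\end{theoremletters}

Changing the level of truncation gives the theorem of Kiwerski and
Tomaszewski in its corrected form. Corollary~\ref{cor:nice} translates it
back into the language of nice triples.

\begin{theoremletters}[Theorem~\ref{thm:KT}]\label{B}
\hfill
\begin{enumerate}
\item $M(X_F,X_G)=X_{G\ominus F}$ if and only if
$X\not\hookrightarrow L_\infty$ or $(G\ominus F)(t)<\infty$ for some $t>0$.
\item $M(X_F,X_G)=X_{G\ominus_1F}$ if and only if
$X\hookrightarrow L_\infty$ or $F$ jumps to infinity.
\end{enumerate}
\end{theoremletters}

\medskip
\noindent 1.e.\,\,{\bf Key ideas.}
Two changes shorten the proof.

$\bigstar$ We never look for an extremal function. If $f\geqslant0$ is a
multiplier of norm at most $1/2$, then the functions $g\geqslant0$ in the
unit ball of $X_F$ with $F(g)\leqslant G(fg)$ are closed under maxima.
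Hence any countable family of test functions can be used at once, however
their supports overlap, and $f$ need not be simple.

$\bigstar$ We truncate the conjugate at the height that the unit ball of
$X_F$ actually reaches. The test functions we need then exist by
definition, so the proof of Theorem~\ref{A} has no cases.

The other ingredients are borrowed. The embedding given by Young's
inequality is classical \cite{And60,ONe65}. The device of adding two
modulars bounded by $1/2$, and using the multiplier to bring the sum back
down to $1/2$, is due to Djakov and Ramanujan \cite{DR00}. It also drives
\cite{LT17,LT21,KT24}, where it is applied to disjoint pieces of one
extremal function. Truncated conjugates come from \cite{DR00} as well, and
a truncation varying from atom to atom appears in \cite{LT21}. Maxima over
rational levels are familiar from the proof of the embedding theorem for
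Musielak--Orlicz spaces; see \cite[\S8]{Mus83} and
\cite[Section~2.8]{DHHR11}. No result of these works is assumed below.

\medskip
\noindent 1.f.\,\,{\bf Outline.}
Section~\ref{sec:toolbox} collects the definitions, and
Section~\ref{sec:main} proves Theorems~\ref{A} and~\ref{B}.
Section~\ref{sec:applications} extends Theorem~\ref{A} to non-symmetric
spaces and Musielak--Orlicz functions. Section~\ref{sec:next} records what
the method leaves open.

\section{{\bf Toolbox}}\label{sec:toolbox}

\subsection{Banach ideal spaces}

A {\bf Banach ideal space} over a $\sigma$-finite measure space
$(\Omega,\mu)$ is a Banach space $X$ of classes of a.e.\ finite measurable
functions such that, for measurable $u$, the conditions
$\abs{u}\leqslant\abs{v}$ and $v\in X$ imply $u\in X$ and
$\norm{u}_X\leqslant\norm{v}_X$. Its closed unit ball is $\Ball(X)$. We put
$\norm{u}_X=\infty$ for every measurable $u\colon\Omega\to[0,\infty]$
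outside $X$. The symbol $\hookrightarrow$ denotes continuous inclusion, and
equality of spaces includes equivalence of norms. Inequalities between
measurable functions are meant almost everywhere.

Throughout, $X\neq\{0\}$ and $X$ has the {\bf Fatou
property}:\footnote{It is enough to assume this for a.e.\ finite $u$.
Indeed, if $u=\infty$ on a set $A$, then
$\min\{u_n,k\}\one_A\uparrow k\one_A$, so
$k\norm{\one_A}_X\leqslant\sup_n\norm{u_n}_X$ for every $k$. Thus either
$A$ is null or the supremum is infinite.}
\[
  0\leqslant u_n\uparrow u\quad\Longrightarrow\quad
  \norm{u_n}_X\uparrow\norm{u}_X.
\]

Such a space is {\bf rearrangement invariant} if equimeasurable functions
have equal norms. As in \cite{KT24}, it is then taken over
$\mathbb{I}=[0,1]$ or $\mathbb{I}=[0,\infty)$ with Lebesgue measure (a
{\bf function space}), or over $\mathbb{I}=\mathbb{N}$ with counting
measure (a {\bf sequence space}). It contains the indicator of every set of
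finite measure. Since $s\lVert\one_{\{\abs{u}>s\}}\rVert_X\leqslant\norm{u}_X$,
we have $X\hookrightarrow L_\infty$ exactly when the norms of non-zero
indicators are bounded away from zero. This holds for all sequence spaces.
For function spaces it is the condition $\psi_X(0^+)>0$ on the fundamental
function used in \cite{KT24}.

\subsection{Calder\'on--Lozanovski\u{\i} construction}

A {\bf Young function} is a convex, left-continuous
$F\colon[0,\infty)\to[0,\infty]$ with $F(0)=0$ that is neither identically
zero nor identically infinite on $(0,\infty)$. Put
$b_F\coloneqq\sup\{t\colon F(t)<\infty\}$. We say that $F$ is {\bf finite}
if $b_F=\infty$, and that it {\bf jumps to infinity} otherwise. Set
\[
  \Mod_F(g)\coloneqq\norm{F(\abs{g})}_X,\qquad
  \norm{g}_{X_F}\coloneqq\inf\{\lambda>0\colon\Mod_F(g/\lambda)\leqslant1\}.
\]
The {\bf Calder\'on--Lozanovski\u{\i} space} $X_F$ consists of all $g$ with
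$\norm{g}_{X_F}<\infty$. It contains every indicator that $X$ contains. We
also apply these definitions to the {\bf degenerate} function, equal to
$\infty$ on $(0,\infty)$, which generates the space $\{0\}$. We have
\begin{equation}\label{eq:modular}
  \norm{g}_{X_F}\leqslant1\iff\Mod_F(g)\leqslant1,
  \qquad\text{and}\qquad
  \Mod_F(g/2)\leqslant\tfrac12\Mod_F(g).
\end{equation}
The first relation comes from left-continuity and the Fatou property, the
second from convexity.

For a Young function $F$, define
\[
  a=a(X,F)\coloneqq\sup\{\norm{g}_{L_\infty}\colon g\in\Ball(X_F)\}.
\]
Then $0<a\leqslant b_F$, and
\begin{equation}\label{eq:a}
  a(X,F)<\infty\iff X\hookrightarrow L_\infty\ \text{ or }\ b_F<\infty.
\end{equation}
Only finite $F$ needs a comment. Such an $F$ maps $[0,\infty)$
continuously and monotonically onto itself, so $g\mapsto F(\abs{g})$ maps
$\Ball(X_F)$ onto the non-negative part of $\Ball(X)$. Hence one ball is
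uniformly bounded exactly when the other is.

\subsection{Pointwise multipliers}

The space $M(X_F,X_G)$ consists of all measurable $f$ such that $fg\in X_G$
for every $g\in X_F$. Its norm
\[
  \norm{f}_M\coloneqq\sup\{\norm{fg}_{X_G}\colon g\in\Ball(X_F)\}
\]
is finite by the closed graph theorem, and depends only on $\abs{f}$.

\section{{\bf Main results}}\label{sec:main}

\subsection{Generalized Young conjugate}\label{sec:conjugate}

Fix two Young functions $F$ and $G$.

\begin{definition}
For $0<c\leqslant\infty$ and $t\geqslant0$, let
\[
  H_c(t)=(G\ominus_cF)(t)\coloneqq
  \sup\{G(st)-F(s)\colon0\leqslant s\leqslant c,\ F(s)<\infty\},
\]
where $s$ is real. Further, let $G\ominus F\coloneqq H_\infty=H_{b_F}$.
\end{definition}

By left-continuity, it suffices to take the supremum over rational $s$ in
$[0,\min\{c,b_F\})$. In particular, this definition agrees with the one in
\cite{KT24}. As a supremum of non-decreasing, convex and left-continuous
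functions, $H_c$ has these three properties. It vanishes at zero and tends
to infinity, so it is a Young function or is degenerate. For finite $c$ it
is a Young function, because $H_c(t)\leqslant G(ct)$. Finally, for
$k\geqslant1$, the inequality $F(s)\geqslant F(s/k)$ gives
$H_c(t)\leqslant H_{kc}(t)\leqslant H_c(kt)$. Therefore
\begin{equation}\label{eq:levels}
  X_{H_c}=X_{H_d}\qquad\text{for all }0<c,d<\infty.
\end{equation}

\subsection{Pointwise multipliers of Calder\'on--Lozanovski\u{\i} spaces}

The following lemma is the heart of the proof. It does not use
rearrangement invariance. We write $[x]_+=\max\{x,0\}$.

\begin{lemma}[Maxima of test functions]\label{lem:max}
Let $f\geqslant0$ satisfy $\norm{f}_M\leqslant1/2$. Then, for every sequence
of non-negative functions $g_n\in\Ball(X_F)$,
\[
  \Bigl\lVert\,\sup_n\,[G(fg_n)-F(g_n)]_+\Bigr\rVert_X\leqslant\frac12.
\]
\end{lemma}

\begin{proof}
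Call $g\geqslant0$ \emph{good} if $g\in\Ball(X_F)$ and
$F(g)\leqslant G(fg)$. For good $g$ we have $\norm{2fg}_{X_G}\leqslant1$,
so \eqref{eq:modular} gives
\begin{equation}\label{eq:good}
  \norm{F(g)}_X\leqslant\norm{G(fg)}_X\leqslant\tfrac12.
\end{equation}
The maximum of two good functions $g$ and $h$ is good. Indeed, it inherits
the pointwise inequality, since at each point it equals $g$ or $h$. It lies
in the unit ball because, by \eqref{eq:good},
\[
  \norm{F(\max\{g,h\})}_X\leqslant\norm{F(g)}_X+\norm{F(h)}_X\leqslant1.
\]

Now redefine $g_n$ to be zero wherever $G(fg_n)<F(g_n)$. This makes $g_n$
good and does not change $[G(fg_n)-F(g_n)]_+$. The functions
$h_n\coloneqq\max\{g_1,\dots,g_n\}$ are then good and increasing, and
\[
  \sup_n\,[G(fg_n)-F(g_n)]_+\leqslant\sup_nG(fh_n).
\]
By \eqref{eq:good} and the Fatou property, the right-hand side has norm at
most $1/2$.
\end{proof}

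\begin{theorem}[One formula for all triples]\label{thm:formula}
Let $X$ be a rearrangement invariant space, let $F$ and $G$ be Young
functions, and let $a=a(X,F)$. Then $M(X_F,X_G)=X_{G\ominus_aF}$ and
\[
  \tfrac12\norm{f}_{X_{G\ominus_aF}}\leqslant\norm{f}_M
  \leqslant2\norm{f}_{X_{G\ominus_aF}}.
\]
\end{theorem}

\begin{proof}
We may assume that $f\geqslant0$.

{\bf Embedding $X_{H_a}\hookrightarrow M(X_F,X_G)$.}
Let $f\in\Ball(X_{H_a})$ and $g\in\Ball(X_F)$. Since $\abs{g}\leqslant a$
and $F(\abs{g})<\infty$, the definition of $H_a$ gives
\[
  G(f\abs{g})\leqslant H_a(f)+F(\abs{g}).
\]
Thus $\Mod_G(fg)\leqslant2$, and $\norm{fg}_{X_G}\leqslant2$ by
\eqref{eq:modular}.

{\bf Embedding $M(X_F,X_G)\hookrightarrow X_{H_a}$.}
Let $\norm{f}_M\leqslant1/2$, and take a rational $s\in[0,a)$. By the
definition of $a$, there is a set $B$ of positive finite measure with
$s\one_B\in\Ball(X_F)$. Cover $\mathbb{I}$ by countably many sets $A$ of the
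same measure as $B$. By rearrangement invariance, each $s\one_A$ lies in
$\Ball(X_F)$. List these functions, for all such $s$, as one sequence
$(g_n)$. At every point of $\mathbb{I}$ their values run through all the
rationals in $[0,a)$, so
\[
  H_a(f)=\sup_n\,[G(fg_n)-F(g_n)]_+.
\]
Lemma~\ref{lem:max} gives $\Mod_{H_a}(f)\leqslant1/2$, and hence
$\norm{f}_{X_{H_a}}\leqslant1$.
\end{proof}

It remains to see when the level $a$ can be replaced by $\infty$ or by $1$.

\begin{theorem}[Kiwerski and Tomaszewski's theorem, corrected]\label{thm:KT}
Let $X$ be a rearrangement invariant space, and let $F$ and $G$ be Young
functions.
\begin{enumerate}
\item $M(X_F,X_G)=X_{G\ominus F}$ if and only if
$X\not\hookrightarrow L_\infty$ or $G\ominus F$ is not degenerate.
\item $M(X_F,X_G)=X_{G\ominus_1F}$ if and only if
$X\hookrightarrow L_\infty$ or $b_F<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
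{\bf Proof of (2).} By \eqref{eq:a}, the condition says that $a<\infty$.
It is sufficient by Theorem~\ref{thm:formula} and \eqref{eq:levels}.
Conversely, let $M(X_F,X_G)=X_{H_1}$. As $H_1\leqslant G$, there is a
constant $C$ with $\norm{f}_M\leqslant C\norm{f}_{X_G}$ for all $f\in X_G$.
Given $0<s<a$, choose $B$ of positive finite measure with
$s\one_B\in\Ball(X_F)$. Then
$s\norm{\one_B}_{X_G}\leqslant\norm{\one_B}_M\leqslant C\norm{\one_B}_{X_G}$.
Hence $a\leqslant C$.

{\bf Proof of (1).} Suppose that $X\not\hookrightarrow L_\infty$. By
\eqref{eq:a}, the numbers $a$ and $b_F$ are both finite or both infinite.
So $X_{H_a}=X_{H_{b_F}}=X_{G\ominus F}$, by \eqref{eq:levels} in the finite
case, and Theorem~\ref{thm:formula} applies.

Suppose now that $X\hookrightarrow L_\infty$. By (2) and \eqref{eq:levels},
$M(X_F,X_G)=X_{H_c}\neq\{0\}$ for every finite $c$. The equality in (1)
therefore fails if $H_\infty$ is degenerate. Otherwise, choose $\tau>0$
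with $H_\infty(2\tau)<\infty$, and then $0<c<\infty$ with
$F(c)\geqslant H_\infty(2\tau)$. If $t\leqslant\tau$, $s>c$ and
$F(s)<\infty$, then
\[
  G(st)\leqslant\tfrac12G(2s\tau)
  \leqslant\tfrac12\bigl(H_\infty(2\tau)+F(s)\bigr)\leqslant F(s).
\]
Thus $H_\infty=H_c$ on $[0,\tau]$. By \eqref{eq:a} applied to $H_c$, every
$f$ of sufficiently small norm in $X_{H_c}$ satisfies
$\abs{f}\leqslant\tau$, and hence
$\Mod_{H_\infty}(f)=\Mod_{H_c}(f)\leqslant1$. So
$X_{H_c}\hookrightarrow X_{H_\infty}$. The reverse embedding follows from
$H_c\leqslant H_\infty$.
\end{proof}

\begin{corollary}[Nice triples]\label{cor:nice}
\hfill
\begin{enumerate}
\item If $X$ is a sequence space, then $M(X_F,X_G)=X_{G\ominus_1F}$.
\item If $(X,F,G)$ is not nice, then
$M(X_F,X_G)=X_{G\ominus_1F}\neq X_{G\ominus F}$.
\item If $(X,F,G)$ is nice, then $M(X_F,X_G)=X_{G\ominus F}$, except when
$X\hookrightarrow L_\infty$, both $F$ and $G$ are finite, and $G\ominus F$
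is degenerate. In that case the equality is false.
\end{enumerate}
In particular, the conjecture of Kolwicz, Le\'snik and Maligranda holds.
\end{corollary}

\begin{proof}
If $F$ is finite and $G$ jumps to infinity, then $G\ominus F$ is
degenerate. If $F$ jumps to infinity, then $G\ominus F=H_{b_F}$ is not.
With these two remarks, (1)--(3) are special cases of
Theorem~\ref{thm:KT}. On $[0,1]$ we always have
$L_\infty\hookrightarrow X$, so $X\neq L_\infty$ means that
$X\not\hookrightarrow L_\infty$.
\end{proof}

\begin{example}[The exception occurs]\label{ex:counter}
Take $X=L_1\cap L_\infty$ on $[0,\infty)$, $F(t)=t$ and $G(t)=t^2$. The
triple is nice, because $G$ is finite. For $t>0$,
\[
  (G\ominus F)(t)=\sup_{s\geqslant0}\,(s^2t^2-s)=\infty,
\]
so $X_{G\ominus F}=\{0\}$. Yet the constant function $1$ is a multiplier
from $X_F=L_1\cap L_\infty$ to $X_G=L_2\cap L_\infty$. The proof of
\cite[Theorem~4.2.3]{KT24} misses this case when it asserts that a
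degenerate conjugate forces $b_G<\infty$. Moreover,
$M(X_F,X_G)=X_{G\ominus_1F}$ by Theorem~\ref{thm:KT}(2), so this formula
can hold for a nice triple.
\end{example}

\section{{\bf Applications}}\label{sec:applications}

Kiwerski and Tomaszewski ask for versions of their results with
Musielak--Orlicz functions, and without rearrangement invariance
\cite[Sections 6.3 and 6.4]{KT24}. For the description of multipliers,
Lemma~\ref{lem:max} gives both at once.

\subsection{A variable level of truncation}

Let $X$ be a Banach ideal space with the Fatou property over a
$\sigma$-finite measure space $(\Omega,\mu)$. Assume that $X$ has full
support, that is, some $u\in\Ball(X)$ is strictly positive.

A {\bf Musielak--Orlicz function} is a function $\Phi(\omega,t)$ that is
measurable in $\omega$ and is a Young function of $t$. For measurable
$g\geqslant0$, write $\Phi(g)$ for $\omega\mapsto\Phi(\omega,g(\omega))$.
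This function is measurable, as one sees by approximating $g$ from below by
simple functions. The space $X_\Phi$ is defined as before. Relations
\eqref{eq:modular} and Lemma~\ref{lem:max} hold for Musielak--Orlicz
functions, with unchanged proofs.

We need one standard fact. Over a $\sigma$-finite measure space, every
non-empty family of measurable functions has a countable subfamily whose
pointwise supremum, possibly infinite, dominates each member of the family
almost everywhere. (See \cite[Proposition VI-1-1]{Nev75}, and pass to an
equivalent probability measure.) So there are non-negative
$e_n\in\Ball(X_\Phi)$ such that $e\coloneqq\sup_ne_n$ satisfies
\[
  \abs{g}\leqslant e\qquad\text{for every }g\in\Ball(X_\Phi).
\]
This determines $e$ up to a null set. Also $e>0$, since the ball contains
the functions $k^{-1}\one_{\{\Phi(\cdot,1/k)\leqslant u\}}$ for
$k\in\mathbb{N}$, whose supports cover $\Omega$.

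\subsection{Multipliers without symmetry}

The function $e$ takes over the role of the number $a$.

\begin{theorem}\label{thm:general}
Let $X$, $\Phi$ and $e$ be as above, and let $\Psi$ be a Musielak--Orlicz
function. Put
\[
  \Theta(\omega,t)\coloneqq\sup\{\Psi(\omega,st)-\Phi(\omega,s)\colon
  0\leqslant s\leqslant e(\omega),\ \Phi(\omega,s)<\infty\},
\]
where $\Theta(\omega,\cdot)$ is allowed to be degenerate. Then
$M(X_\Phi,X_\Psi)=X_\Theta$ and
\[
  \tfrac12\norm{f}_{X_\Theta}\leqslant\norm{f}_{M(X_\Phi,X_\Psi)}
  \leqslant2\norm{f}_{X_\Theta}.
\]
\end{theorem}

\begin{proof}
List the functions $qe_n$, with $q\in\mathbb{Q}\cap[0,1)$ and
$n\in\mathbb{N}$, as a sequence $(g_j)$ in $\Ball(X_\Phi)$. For almost every
$\omega$, the numbers $g_j(\omega)$ form a dense subset of $[0,e(\omega))$
on which $\Phi(\omega,\cdot)$ is finite. For these $\omega$ and all
$t\geqslant0$, left-continuity gives
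\[
  \Theta(\omega,t)=
  \sup_j\,[\Psi(\omega,tg_j(\omega))-\Phi(\omega,g_j(\omega))]_+.
\]
Hence $\Theta(\abs{f})$ is measurable for every measurable $f$, and
Lemma~\ref{lem:max} yields the left inequality. The right one follows, as
in Theorem~\ref{thm:formula}, from
$\Psi(\abs{fg})\leqslant\Theta(\abs{f})+\Phi(\abs{g})$ for
$g\in\Ball(X_\Phi)$.
\end{proof}

For $X=L_1$, a description of this kind is due to Le\'snik and Tomaszewski
\cite{LT21}. Their proof constructs an extremal function by a measurable
selection, a step that is not needed here.

\begin{example}[The level has to vary]
Let $X$ be the space on $[0,2]$ with norm
$\lVert v\one_{[0,1]}\rVert_{L_1}+\lVert v\one_{(1,2]}\rVert_{L_\infty}$,
and take $\Phi(\omega,t)=t$ and $\Psi(\omega,t)=t^2$. On $[0,1]$ we have
$e=\infty$, and $\Theta$ is degenerate. On $(1,2]$ we have $e=1$ and
$\Theta(\omega,t)=[t^2-1]_+$. The multipliers are thus the bounded
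functions vanishing on $[0,1]$. This space is not $X_H$ for any $H$
independent of $\omega$, since such an $X_H$ is either trivial or contains
$\one_{[0,2]}$.
\end{example}

\section{{\bf What's next?}}\label{sec:next}

Lemma~\ref{lem:max} relies on pointwise maxima, so it does not address the
non-commutative problem in \cite[Section~6.5]{KT24}. We have also not
revisited the factorization results that \cite{KT24} derives from the
description of multipliers.

One question concerns Theorem~\ref{thm:formula} itself. The constant $2$ on
the right is optimal: for $X=L_1$, $F(t)=t^2$ and $G(t)=t$, we have
$H_a(t)=t^2/4$ and $\norm{f}_M=\norm{f}_{L_2}=2\norm{f}_{X_{H_a}}$.

\begin{problem}
What is the best constant in the left inequality of
Theorem~\ref{thm:formula}?
\end{problem}

\end{document}
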